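\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,tikz-cd}
\usetikzlibrary{petri}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defin}[1]{\textbf{\boldmath #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\maps}{\colon}
\newcommand{\fol}{\mathrel{\triangleright}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\fin}{\mathrm{stop}}
\newcommand{\tick}{\mathrm{tick}}
\newcommand{\pw}{\mathsf{w}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pk}{\mathsf{k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
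\newtheorem{rmk}[thm]{Remark}

\tikzset{
 pl/.style={circle,thick,draw=blue!75,fill=blue!20,minimum size=6mm},
 tr/.style={rectangle,thick,draw=black!75,fill=black!20,minimum height=5mm},
 arc/.style={->,>=stealth,thick}}

\title{Which Monoids Are Petri Nets?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When tokens have no individual identity, the executions of a Petri net are the
morphisms of a free commutative monoidal category. We determine which finitely
generated monoids and categories occur inside these categories of executions:
they are exactly the graded ones whose word problem is solvable in
deterministic linear space. A single finite net, which never holds more than
two tokens in a place, contains them all. Moreover, every finitely presented
graded category is a full subcategory of the category of executions of a net
with this bound. The bound two is optimal. As an application we show that
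having a unique maximal Best--Devillers run is a $\Pi^0_2$-complete property of
bounded nets, so that no decidable notion of conflict can characterize it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Here is a Petri net with two tokens:
\[
\begin{tikzpicture}
 \node[pl,tokens=1,label=below:$q$] (q) at (-3,0) {};
 \node[tr] (c) at (-1.5,0) {$c$};
 \node[pl,tokens=1,label=below:$p$] (p) at (0,0) {};
 \node[tr] (a) at (1.8,0.7) {$a$};
 \node[tr] (b) at (1.8,-0.7) {$b$};
 \draw[arc] (q) to (c); \draw[arc] (c) to (p);
 \draw[arc] (p) to[bend left=12] (a); \draw[arc] (a) to[bend left=12] (p);
 \draw[arc] (p) to[bend left=12] (b); \draw[arc] (b) to[bend left=12] (p);
\end{tikzpicture}
\]
The transitions $a$ and $b$ each borrow a token from $p$ and give it back.
While $p$ holds one token they must take turns, so doing $a$ and then $b$ is a
different execution from doing $b$ and then $a$. Once $c$ has fired they can
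act side by side, and their order means nothing. But $c$ never has to wait for
$a$ or $b$. So although $ab\neq ba$, we have
\[ abc=cab=cba=bac. \]
A later event has erased the difference between two earlier histories.

This happens because we have declined to tell the two tokens apart: we are
following the ``collective token philosophy''. Meseguer and Montanari \cite{MM}
gave this philosophy an algebraic form, under the slogan ``Petri nets are
monoids''. The executions of a net $N$ are the morphisms of the free
commutative monoidal category $FN$. Baez, Genovese, Master and Shulman
\cite{BGMS} placed this construction in a diagram of adjunctions, next to the
semantics of pre-nets and $\Sigma$-nets, in which tokens keep their identity.
They also drew attention to how many firing sequences it identifies.

Knowing that a category is free does not tell us what it is like. If no place
ever holds two tokens, executions are labeled partial orders, and there is a
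rich theory of them \cite{DR}. If tokens keep their identity, executions are
graphs \cite{Kock}, which can be assembled into unfoldings \cite{Kock,LP}.
For collective tokens there are several equivalent definitions of execution
\cite{BD,HKT,MM}, but each of them gives an equivalence class and no concrete
object. A satisfactory account of collective runs has been sought since the
1980s \cite{Goltz,GGS21}.

In this paper we turn the slogan around and ask which monoids are Petri nets.
There are two restrictions. Counting transitions grades the executions, and
searching through firing sequences solves their word problem in linear space.
We prove that there are no others, and that two tokens per place are enough to
produce everything these restrictions allow.

\section{The cast}\label{sec:cast}

We write composites from left to right and regard monoids as categories with
one object. On the side of algebra we need the following notions.
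\begin{itemize}
\item A category is \defin{graded} if it has a functor $\deg$ to $(\N,+)$ that
vanishes only on identities.
\item It is \defin{finitely generated} if it is generated by a finite directed
graph, and \defin{finitely presented} if in addition finitely many equations
between parallel paths define it. In a graded category we always take
generators of positive degree.
\item Its \defin{word problem} asks whether two parallel paths of generators
are equal. This is solvable in \defin{linear space} if a deterministic Turing
machine decides it using $O(n)$ cells on inputs of length $n$. The choice of
generators does not matter.
\item An \defin{embedding} is a faithful functor that sends only identities to
identities. We do not ask that it be injective on objects. For monoids it is
just an injective homomorphism.
\end{itemize}
On the side of nets, a net is \defin{ordinary} if all its arcs have
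multiplicity one. A marking $x$ is \defin{$k$-bounded} if no marking reachable
from it has more than $k$ tokens in a place, and \defin{bounded} if this holds
for some $k$. We write $\End(x)$ for the monoid of executions $x\to x$.

Our first theorem realizes categories exactly.

\begin{thm}\label{thm:full}
From a finite presentation of a graded category $\C$ one can compute a finite
ordinary Petri net $N$ and a fully faithful functor $\C\to FN$ that sends the
objects of $\C$ to distinct $2$-bounded markings. In particular, every finitely
presented graded monoid is isomorphic to $\End(x)$ for a $2$-bounded marking
$x$ of some finite net.
\end{thm}

The second answers the question in our title.

\begin{thm}\label{thm:embed}
There is a finite ordinary Petri net $U$, with a $2$-bounded marking $x$, such
that the following are equivalent for every finitely generated category $\C$:
\begin{enumerate}
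\item $\C$ embeds in $FN$ for some Petri net $N$;
\item $\C$ embeds in the monoid $\End(x)$ of executions of $U$;
\item $\C$ is graded and its word problem is solvable in linear space.
\end{enumerate}
\end{thm}

The third concerns conflict. Goltz \cite{Goltz} asked for a theory of runs in
which a net has exactly one maximal run if and only if it is conflict-free.
Van Glabbeek, Goltz and Schicke \cite{GGS11,GGS21} proved that the runs built
from $FN$ meet this requirement for ``structural conflict nets''. An example of
Ochma\'nski, discussed there, shows that they fail it in general. One might
hope to repair the statement by adjusting the definition of conflict. No
decidable definition can do this.

\begin{thm}\label{thm:conflict}
There is a finite net with a bounded marking $x$ for which it is undecidable
whether two given executions out of $x$ have a common continuation.
Furthermore, deciding whether a finite net with a bounded marking has exactly
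one maximal run is $\Pi^0_2$-complete.
\end{thm}

The proofs pass through four kinds of structure:
\[
\begin{tikzcd}[column sep=2.4em]
\begin{array}{c}\text{linear-space}\\ \text{categories}\end{array}
  \ar[r,"\S\ref{sec:space}"] &
\begin{array}{c}\text{finitely presented}\\ \text{categories}\end{array}
  \ar[r,"\S\ref{sec:fp}"] &
\begin{array}{c}\text{tape}\\ \text{systems}\end{array}
  \ar[r,"\S\ref{sec:tapes}"] &
\begin{array}{c}\text{Petri}\\ \text{nets.}\end{array}
\end{tikzcd}
\]
We work from right to left. The central step is Theorem~\ref{thm:tape}. A net
with a bounded marking has only finitely many states, but the \emph{order} of
the events in one long execution can hold an arbitrarily long word. We arrange
that the laws of a commutative monoidal category rewrite this word according to
any local rules we like, and do nothing else.

The other steps have ancestors. Tape systems are a variant of Wrochna's
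$H$-words \cite{Wrochna}, and we borrow his way of splitting a relation into
changes of one letter. Writing a deterministic machine as a set of relations
goes back to Post \cite{Post}; for length-preserving relations see Bauer and
Otto \cite{BO}. Theorem~\ref{thm:embed} is modeled on the embedding theorem of
Higman \cite{Higman} and its versions for semigroups \cite{Birget,Murskii},
above all Olshanskii's version for space complexity \cite{Olshanskii}. Those
results have finitely presented groups or semigroups as targets, whereas our
target is freely generated. The closest result that we know in concurrency
theory is due to Ziemia\'nski \cite{Ziemianski}, who realized every finite
connected homotopy type as a component of the space of executions of a program
with semaphores. That concerns the executions between one pair of states, and
does not involve composition.

\section{Executions}\label{sec:executions}

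A \defin{Petri net} $N$ is a pair of functions $s,t\maps T\to\N[S]$ from a set
of transitions to the free commutative monoid on a set of places. Elements of
$\N[S]$ are \defin{markings}. A transition $\tau$ can fire at $m$ if
$m\geq s(\tau)$, and it then leads to $m-s(\tau)+t(\tau)$. A \defin{firing
sequence} is a starting marking together with a word of transitions that can
fire one after another. A \defin{commutative monoidal category} is a
commutative monoid object in the category of small categories, and $FN$ is the
one freely generated by objects $p\in S$ and morphisms
$\tau\maps s(\tau)\to t(\tau)$; see \cite[Sec.~3]{BGMS}.

\begin{defn}
Suppose a firing sequence contains adjacent transitions $\tau\tau'$, and the
marking just before them is at least $s(\tau)+s(\tau')$. Replacing $\tau\tau'$
by $\tau'\tau$ is a \defin{swap}. An \defin{execution} is a class of firing
sequences under the equivalence relation generated by swaps.
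\end{defn}

This relation is due to Best and Devillers \cite{BD}. The next result is well
known \cite{CS,DMM}, and we recall its short proof.

\begin{prop}
The objects of $FN$ are the markings of $N$, and its morphisms are the
executions, composed by concatenation.
\end{prop}

\begin{proof}
Markings and executions form a category. If $\sigma$ fires from $x$ and
$\sigma'$ from $x'$, then every shuffle of them fires from $x+x'$, and adjacent
letters that come one from each can be swapped. So all the shuffles are
equivalent. Their class $\sigma\otimes\sigma'$ depends only on the classes of
$\sigma$ and $\sigma'$, since extra tokens never prevent a swap. This makes our
category commutative monoidal. An interpretation of the places and transitions
in another such category must send the firing of $\tau$ at $s(\tau)+z$ to
$\tau\otimes 1_z$. This does define a strict monoidal functor, because both
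sides of a swap go to a morphism of the form $\tau\otimes\tau'\otimes 1$.
\end{proof}

Say that a transition \defin{loops} on a place if that place is both an input
and an output of it. For the nets we build, the next lemma lets us forget the
inequality in the definition of a swap.

\begin{lem}\label{lem:transpose}
Suppose that at most one transition loops on each place. If two firing
sequences from the same marking differ by transposing adjacent distinct
transitions, then they differ by a swap.
\end{lem}

\begin{proof}
Let both $\tau\tau'$ and $\tau'\tau$ fire from $m$, and fix a place $p$. One of
the two transitions, say $\tau$, does not loop on $p$. If $p$ is not an input
of $\tau$, then $m\geq s(\tau)+s(\tau')$ holds at $p$ because $\tau'$ can fire
at $m$. Otherwise $p$ is not an output of $\tau$, and the inequality holds at
$p$ because $\tau'$ can fire after $\tau$.
\end{proof}

We also use a standard device from control theory \cite{GDS}. Let $\lambda$ be
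an affine function of the marking with integer coefficients. Each transition
$\tau$ changes $\lambda$ by a fixed amount $\Delta_\tau$. A \defin{monitor} for
$\lambda$ is a new place, from which $\tau$ takes $\max(0,-\Delta_\tau)$ tokens
and to which it gives $\max(0,\Delta_\tau)$. If the monitor starts with the
value of $\lambda$, it always holds that value, and its only effect is to
forbid firings that would make $\lambda$ negative. When $\Delta_\tau=0$ we can
also let $\tau$ \defin{test} the monitor, by adding one arc in each direction.
Then $\tau$ fires only when $\lambda\geq1$.

\section{Tape systems}\label{sec:tapes}

\begin{defn}
A \defin{tape system} $H$ is a finite set $Q$ of letters with a relation $\fol$
and a reflexive symmetric relation $\sim$. We read $q\fol q'$ as ``$q'$ may
follow $q$'', and we write $X\fol Y$ if $q\fol q'$ for all $q\in X$ and
$q'\in Y$. For $A,B\subseteq Q$, a \defin{walk} from $A$ to $B$ is a nonempty
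word $q_0\cdots q_{n-1}$ with
\[ q_0\in A,\qquad q_0\fol q_1\fol\cdots\fol q_{n-1},\qquad q_{n-1}\fol B. \]
Two walks from $A$ to $B$ differ by a \defin{move} if one comes from the other
by changing a single letter $q$ to some $q'\sim q$. Moves generate an
equivalence relation on walks. A \defin{clique} is a set of letters that are
pairwise related by $\sim$.
\end{defn}

A walk from $A$ to $B$ and a walk from $B$ to $C$ concatenate to a walk from
$A$ to $C$. We now build a net $N_H$ whose executions behave in the same way.

The net has three \defin{layers}, indexed by $j\in\Z/3$. Each layer has a
\defin{thread} for each $q\in Q$:
\[
\begin{tikzpicture}
 \node[pl,label=below:$\pw_{j,q}$] (w) at (0,0) {};
 \node[tr] (s) at (2,0) {$\start_{j,q}$};
 \node[pl,label=below:$\pa_{j,q}$] (a) at (4,0) {};
 \node[tr] (e) at (6,0) {$\fin_{j,q}$};
 \node[pl,label=below:$\pd_{j,q}$] (d) at (8,0) {};
 \draw[arc] (w) to (s); \draw[arc] (s) to (a);
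 \draw[arc] (a) to (e); \draw[arc] (e) to (d);
\end{tikzpicture}
\]
A thread holds one token, and is \defin{waiting}, \defin{active} or
\defin{done} according to where that token is. There is also a clock, with
places $\pk_j$ and transitions
\[ \tick_j\maps\quad \pk_j+\sum_{q}\pd_{j-1,q}\ \longrightarrow\
   \pk_{j+1}+\sum_q\pw_{j-1,q}. \]
We call all these places \defin{basic}, and use their names also for the number
of tokens they hold. To obtain $N_H$ we add the following monitors for each
$j$:
\[
\begin{array}{lll}
2-\sum_q\pa_{j,q} & & \text{not tested},\\[2pt]
\sum_q\pa_{j,q} & & \text{tested by }\tick_j,\\[2pt]
1-\pw_{j,q} & \text{for each } q & \text{tested by }\tick_j,\\[2pt]
2-\pa_{j,q}-\pa_{j,q'} & \text{whenever } q\not\sim q' & \text{tested by }\tick_j,\\[2pt]
1-\pa_{j,q}+\pd_{j+1,q'} & \text{unless } q\fol q' & \text{tested by }\tick_j.
\end{array}
\]
The tests make sense because $\tick_j$ does not change layers $j$ and $j+1$.
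Each transition changes each monitor by at most one, so $N_H$ is ordinary. The
only loops are the tests, so Lemma~\ref{lem:transpose} applies.

Call a marking \defin{regular} if it has one token in the clock, one token in
each thread, and the correct value in each monitor. Firing preserves
regularity. The first monitor allows at most two active threads in a layer, and
then every monitor holds $0$, $1$ or $2$ tokens. So regular markings are
$2$-bounded. The other monitors are automatically nonnegative, and matter only
through the tests.

For $A\subseteq Q$, let $x_A$ be the regular marking in which the clock token
is on $\pk_0$, the threads of layer $0$ are waiting for $q\in A$ and done for
$q\notin A$, all of layer $1$ is waiting, and all of layer $2$ is done. The
number of ticks in an execution $x_A\to x_B$ is a multiple of three.

\begin{thm}\label{thm:tape}
Let $n$ be a positive multiple of three. The executions $x_A\to x_B$ of $N_H$
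with $n$ ticks are in bijection with the equivalence classes of walks of length
$n$ from $A$ to $B$. These bijections take composition to concatenation.
\end{thm}

\begin{proof}
Consider a firing sequence from $x_A$ to $x_B$ with $n$ ticks, numbered
$0,\dots,n-1$. Tick $i$ resets layer $i-1\equiv i+2$. Let \defin{cell $i$} mean
layer $i \bmod 3$ during the period from tick $i-2$ to tick $i+1$, where a tick
that does not exist is replaced by the beginning or the end of the sequence.
Apart from the ticks, the events of the sequence are then one start and one
stop for each $q\in A$ in cell $0$, for each $q\in Q$ in cells $1,\dots,n-1$,
and for each $q\notin B$ in cell $n$. An ordering of these events and the ticks
is a firing sequence if and only if:
\begin{enumerate}
\item[(F1)] the ticks occur in order, each start precedes its stop, and the
events of cell $i$ lie between ticks $i-2$ and $i+1$;
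\item[(F2)] at most two threads of a cell are active at any time;
\item[(F3)] at tick $i$ no thread of cell $i$ is waiting, the set $S_i$ of
active threads of cell $i$ is a nonempty clique, and $S_i\fol q'$ for every
thread $q'$ of cell $i+1$ that is not done.
\end{enumerate}
Say that the sequence \defin{spells} a word $q_0\cdots q_{n-1}$ if $q_i\in S_i$
for all $i$.

\emph{Step 1: an execution determines a class of walks.}
A thread that is active at tick $i+1$ in cell $i+1$ is not done at tick $i$,
and the threads of $B$ in cell $n$ are never done. So (F3) gives
\begin{equation}\label{eq:sets}
S_0\subseteq A,\qquad S_0\fol S_1\fol\cdots\fol S_{n-1}\fol B.
\end{equation}
Thus every spelled word is a walk from $A$ to $B$. Since the $S_i$ are cliques,
any two words spelled by the same sequence are connected by moves. A swap can
change $S_i$ only by carrying one event past tick $i$, which adds or removes
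one element. The sets are nonempty before and after, so the two sequences spell
a common walk.

\emph{Step 2: every walk is spelled, and so are both ends of a move.}
Take any cliques $S_0,\dots,S_{n-1}$, each with one or two elements, that
satisfy \eqref{eq:sets}. Put $S_n=B$ and fix an order on $Q$. For $X\subseteq
Q$, let $\start_i(X)$ and $\fin_i(X)$ list the starts and the stops of the
threads $X$ of cell $i$. Let $P_i(X)$ run these threads one after another, with
each start followed at once by its stop. The word
\begin{equation}\label{eq:normal}
P_0(A\setminus S_0)\ \prod_{i=0}^{n-1}
 \Bigl(P_{i+1}(Q\setminus S_{i+1})\ \start_i(S_i)\ \tick_i\ \fin_i(S_i)\Bigr)
\end{equation}
satisfies (F1)--(F3), with the given sets $S_i$. Taking singletons, we can
spell any walk. Taking one $S_i$ to have two elements, we can spell at once any
two walks that differ by a move.

\emph{Step 3: sequences that spell the same walk are equivalent.}
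Let $\sigma$ spell $q_0\cdots q_{n-1}$, and call thread $q_i$ of cell $i$
\defin{chosen}. No thread of cell $n$ is chosen. We bring $\sigma$ to the form
\eqref{eq:normal} with $S_i=\{q_i\}$ by transpositions that preserve
(F1)--(F3). By Lemma~\ref{lem:transpose} these are swaps.

First move the stop of each unchosen thread to the left until it directly
follows its start. This only replaces ``active'' by ``done''. The one condition
it could spoil is that $S_i$ be nonempty, and the chosen thread takes care of
that. Next move the start of each chosen thread to the right, and its stop to
the left, until both are adjacent to tick $i$, where $i$ is its cell. The only
tick that can be passed is tick $i-1$, by the start, and (F3) at that tick does
not distinguish waiting from active threads of cell $i$. Our sequence is now a
concatenation of \emph{pairs} $\start\ \fin$, one for each unchosen thread, and
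\emph{triples} $\start\ \tick\ \fin$, one for each chosen thread.

Two adjacent pairs can be exchanged one transposition at a time, since at most
two threads are active while we do so. A pair of cell $i$ can be moved to the
left past triple $i-1$, since advancing a thread of cell $i$ cannot spoil (F3)
at tick $i-1$. By (F1) and (F3), the pairs of cell $i$ lie after triple $i-2$
and before triple $i$, whenever these exist. So for $i\geq1$ we can gather the
pairs of cell $i$, in order, just before triple $i-1$, and we can put those of
cell $0$ at the very beginning. The result is \eqref{eq:normal}.

Step 1 defines a map from executions to classes of walks. It is surjective by
Step 2 and injective by Steps 2 and 3. Finally, if $\sigma$ spells $w$ and
$\sigma'$ spells $w'$, then $\sigma\sigma'$ spells $ww'$.
\end{proof}

\section{Finitely presented categories}\label{sec:fp}

A presentation is \defin{quadratic} if each of its relations equates two paths
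of length two. We first turn quadratic presentations into tape systems, and
then make arbitrary graded presentations quadratic.

\begin{lem}\label{lem:quadratic}
Let $\K$ have a finite quadratic presentation. There is a tape system with a
set of letters $A_v$ for each object $v$, none contained in another, such that
for $n\geq1$ the classes of walks of length $n$ from $A_u$ to $A_v$ are in
bijection with the morphisms $u\to v$ of length $n$. These bijections take
concatenation to composition.
\end{lem}

\begin{proof}
The letters are the generating edges, a letter $\bot_v$ for each object $v$,
and three letters $r^-,r^0,r^+$ for each relation $r\maps ab=cd$. Let $A_v$
consist of $\bot_v$, the edges that begin at $v$, and the letters $r^\pm$ for
the relations that begin at $v$. An edge that ends at $v$ may be followed by
exactly the letters of $A_v$, and so may $r^0$ if $r$ ends at $v$. The only
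other instances of $\fol$ are
\[ r^-\fol b,\qquad r^-\fol r^0,\qquad r^+\fol r^0,\qquad r^+\fol d. \]
Let $\sim$ be the least reflexive symmetric relation with
\[ a\sim r^-,\qquad r^-\sim r^+,\qquad r^+\sim c,\qquad b\sim r^0,
   \qquad r^0\sim d. \]

Nothing may follow a letter $\bot_v$, so these letters never occur in a walk
from $A_u$ to $A_v$. The last letter of such a walk may be followed by
$\bot_v$, so it is an edge or a letter $r^0$, and it ends at $v$. It follows
that these walks are exactly the paths from $u$ to $v$ made of edges and of the
four middle blocks in the chain
\begin{equation}\label{eq:chain}
 ab,\quad r^-b,\quad r^-r^0,\quad r^+r^0,\quad r^+d,\quad cd.
\end{equation}
Consecutive entries of this chain differ by a move. Hence every walk is
equivalent to a path of edges, and paths that are equal in $\K$ are equivalent
as walks.

For the converse, \emph{decode} a walk by reading $r^-$ as $a$, reading $r^+$
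as $c$, and reading $r^0$ as $b$ after $r^-$ and as $d$ after $r^+$. The result
is a path from $u$ to $v$. There are three kinds of move to consider.
\begin{itemize}
\item An edge is exchanged with $r^\pm$. These have the same decoding. The next
letter may follow an edge, so it is not a letter with superscript $0$, and its
decoding is also unchanged.
\item An edge is exchanged with $r^0$. The previous letter is $r^-$ or $r^+$,
so the edge is $b$ or $d$ respectively, which is the decoding of $r^0$. The
next letter, if any, is unaffected for the same reason as before.
\item $r^-$ is exchanged with $r^+$. The next letter is $r^0$, or else an edge
equal to both $b$ and $d$. In either case the decoding changes by the relation
$ab=cd$.
\end{itemize}
So equivalent walks decode to the same morphism. Decoding clearly respects
concatenation.
\end{proof}

\begin{lem}\label{lem:subdivide}
Every finitely presented graded category $\C$ is a full subcategory of a
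category $\K$ with a finite quadratic presentation, in which every path between
objects of $\C$ has length divisible by three.
\end{lem}

\begin{proof}
Replace each generator $g$ by a path of $3\deg g$ edges through new vertices,
and rewrite the relations accordingly. The paths between old vertices are just
the subdivided old paths, and a relation can be applied to them only at old
vertices. So the resulting category $\K_0$ has $\C$ as a full subcategory.
After discarding trivial relations, each relation has the form
$a_1\cdots a_L=b_1\cdots b_L$ with $L\geq3$.

We fill in each such relation with squares. Let $m_L$ be its target, and add
vertices $m_1,\dots,m_{L-1}$ and edges $e_{i+1}\maps m_i\to m_{i+1}$. For
$1\leq i<L$ add an edge $a_i'$ from the source of $a_i$ to $m_i$, and an edge
$b_i'$ from the source of $b_i$ to $m_i$, with $a_1'$ and $b_1'$ being one and
the same edge. Put $a_L'=a_L$ and $b_L'=b_L$. Replace the relation by
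\[ a_i\,a_{i+1}'=a_i'\,e_{i+1},\qquad b_i\,b_{i+1}'=b_i'\,e_{i+1}
   \qquad(1\leq i<L), \]
and call the resulting category $\K$. Downward induction on $i$ gives
\begin{equation}\label{eq:ladder}
 a_i\cdots a_L=a_i'\,e_{i+1}\cdots e_L,\qquad
 b_i\cdots b_L=b_i'\,e_{i+1}\cdots e_L.
\end{equation}
The case $i=1$ recovers the old relation, so there is a functor $\K_0\to\K$. It
is full, because a path between vertices of $\K_0$ can use the new edges only
in subpaths that appear on the right sides of \eqref{eq:ladder}. It is faithful
because it has a left inverse, which sends $m_i$ to $m_L$, each $e_i$ to an
identity, $a_i'$ to $a_i\cdots a_L$, and $b_i'$ to $b_i\cdots b_L$. The claim
about lengths holds in $\K_0$, and hence in $\K$ by \eqref{eq:ladder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Apply Lemmas~\ref{lem:subdivide} and~\ref{lem:quadratic} to obtain a tape
system $H$, and send an object $v$ of $\C$ to the marking $x_{A_v}$ of $N_H$.
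By Theorem~\ref{thm:tape}, the executions $x_{A_u}\to x_{A_v}$ with at least
one tick correspond to the nonidentity morphisms $u\to v$ of $\C$, compatibly
with composition. In a firing sequence without ticks, threads can only advance.
This forces $A_v\subseteq A_u$, so $u=v$ and the sequence is empty. All the
constructions are effective.
\end{proof}

\begin{ex}
The positive braid monoids and the plactic monoids have finite presentations
whose relations preserve length. So each of them is the whole monoid $\End(x)$
for some $2$-bounded marking $x$. Likewise, the growth series of every finitely
presented graded monoid counts the executions of some net, with the length of
an execution measured by its ticks.
\end{ex}

\section{Linear space}\label{sec:space}

We begin with the two restrictions mentioned in the introduction.

\begin{prop}\label{prop:upper}
For a fixed finite net and starting marking, equivalence of firing sequences is
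decidable in linear space. Every finitely generated category that embeds in
some $FN$ is graded and has a word problem solvable in linear space.
\end{prop}

\begin{proof}
Consider the undirected graph whose vertices are the words of $n$ transitions
and whose edges are the swaps between firing sequences. It has $2^{O(n)}$
vertices, and adjacency can be decided in space $O(n)$. By Reingold's theorem
\cite{Reingold}, connectivity of two vertices in an undirected graph is
decidable in deterministic space logarithmic in the size of the graph. Running
this algorithm, and recomputing entries of the adjacency matrix when they are
needed, takes space $O(n)$.

Now let $\C$ embed in $FN$. The number of transitions in the image of a
morphism grades $\C$. The images of the objects and generators involve only
finitely many places and transitions, and swaps introduce no others, so we may
assume that $N$ is finite. Replacing each generator by a fixed firing sequence
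reduces the word problem to the problem just solved, with a linear increase in
length.
\end{proof}

For the converse we use an intermediate kind of monoid.

\begin{defn}
A \defin{linear-space map} over a finite alphabet $\Sigma$ is a
length-preserving function $f$ on nonempty words that is computable in
deterministic linear space and fixes the one-letter words. We write $M_f$ for
the monoid with generators $\Sigma$ and relations $u=f(u)$ for all $u$.
\end{defn}

\begin{lem}\label{lem:code}
A finitely generated graded category whose word problem is solvable in linear
space embeds in $M_g$ for some linear-space map $g$ over $\{0,1\}$.
\end{lem}

\begin{proof}
Let the generators be $a_1,\dots,a_k$. Let $\beta(a_i)$ be the word $110^i1$,
padded on the right with zeros to length $(k+4)\deg a_i$, and extend $\beta$ to
paths by concatenation. In $\beta(w)$ the factor $11$ occurs only where the
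code of a generator begins. So if $\beta(v)$ is a factor of $\beta(w)$, then
$v$ is the corresponding subpath of $w$.

For a nonempty path $w$, let $\overline w$ be the lexicographically least path
equal to it. We can find $\overline w$ in linear space by trying all parallel
paths of the same degree. Put $g(\beta(w))=\beta(\overline w)$, and let $g$ fix
all other words. Then $g$ is a linear-space map, and $\beta$ defines a functor
to $M_g$ that sends only identities to the identity. Applying a relation of
$M_g$ to $\beta(w)$, in either direction, replaces a subpath of $w$ by an equal
one. So the functor is faithful.
\end{proof}

\begin{lem}\label{lem:universal}
There is a linear-space map $f$ such that $M_g$ embeds in $M_f$ for every
linear-space map $g$ over $\{0,1\}$.
\end{lem}

\begin{proof}
Fix a binary encoding of one-tape Turing machines with tape symbols $0$, $1$
and blank. For a code $P$, a number $k$ and a bit $e$, let $\gamma_{P,k}(e)$ be
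the word $[\,P\,\#\,0^k\,e\,]$ over the alphabet $\{0,1,\#,[,]\}$. Extend
$\gamma_{P,k}$ to words by concatenation. If $P$, run on a nonempty word $v$,
halts using at most $k|v|$ cells with an output $v'$ of the same length, put
$f(\gamma_{P,k}(v))=\gamma_{P,k}(v')$. Let $f$ fix all other words. The
simulation, together with a step counter to detect loops, needs space
$O(k|v|+|P|)$. So $f$ is a linear-space map.

Given $g$, choose $P$ and $k$ so that $P$ computes $g(v)$ using at most $k|v|$
cells, and write $\gamma=\gamma_{P,k}$. Then $f\circ\gamma=\gamma\circ g$, so
$\gamma$ defines a homomorphism $M_g\to M_f$. Suppose that $f(u)\neq u$ and
that one of $u$ and $f(u)$ is a factor of $\gamma(w)$. The brackets force this
factor to be the image of a factor of $w$. Since $f$ never changes the code or
the padding, we have $u=\gamma(v)$ and $f(u)=\gamma(g(v))$ for some $v$. Thus
every derivation in $M_f$ that starts at $\gamma(w)$ is the image of a
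derivation in $M_g$, and the homomorphism is injective.
\end{proof}

\begin{lem}\label{lem:higman}
For every linear-space map $f$, the monoid $M_f$ embeds in a finitely presented
graded monoid.
\end{lem}

\begin{proof}
Using a large enough tape alphabet $\Gamma\supseteq\Sigma$, we can compute $f$
on words of length at least two by a deterministic one-tape machine of the
following kind. It never leaves the cells of its input, it can see whether it
is on the first or last cell, and it moves its head at every step. It starts on
the last cell in a state $\iota$. It begins by sweeping the tape, and gets
stuck if it meets a symbol outside $\Sigma$. On an input $u$ over $\Sigma$ it
ends on the last cell, with $f(u)$ on the tape, in a state $\varphi$ that has
no instructions and is entered only at this point.

Our monoid $M$ is generated by the \emph{plain} letters of $\Sigma$ and by
\emph{cells} $(\gamma,e)$ and $(\gamma,e,p)$. Here $\gamma\in\Gamma$, $p$ is a
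state, and $e$ is one of three marks $\mathrm L,\mathrm M,\mathrm R$. A
\emph{configuration} is a word of cells with marks
$\mathrm{LM}\cdots\mathrm{MR}$, possibly with no $\mathrm M$, in which exactly
one cell carries a state. There are two families of relations.
\begin{enumerate}
\item[(a)] For every possible step of the machine, we equate the two cells
involved before the step with the same two cells after it. The marks do not
change; the first is $\mathrm L$ or $\mathrm M$ and the second is $\mathrm M$
or $\mathrm R$.
\item[(b)] For $a,b\in\Sigma$ and $p\in\{\iota,\varphi\}$, we impose
\[ ab=(a,\mathrm L)(b,\mathrm R,p),\qquad
   (a,\mathrm R,p)\,b=(a,\mathrm M)(b,\mathrm R,p). \]
\end{enumerate}
These relations preserve length, so $M$ is graded. By (b), a plain word $u$ of
length at least two equals both the initial and the final configuration with
contents $u$. So $u=f(u)$ in $M$ by (a), and we have a homomorphism $M_f\to M$.

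To see that it is injective, call a configuration \emph{good} if the machine,
started there, reaches the state $\varphi$ on the last cell with a word over
$\Sigma$ on the tape. The class of that word in $M_f$ is the \emph{value} of
the configuration. A word is \emph{good} if it is a concatenation of plain
letters and good configurations. The marks make this decomposition unique, and
the value of the word is the product of the values of its pieces, where a plain
letter is its own value.

We claim that applying a relation in either direction preserves goodness and
value. Because of the marks, a relation (a) acts inside one configuration, as a
forward or backward step of the machine. Since the machine is deterministic and
has no step out of $\varphi$, a configuration and its successor are good
together and have the same value. For (b), note that a configuration with
$\iota$ or $\varphi$ on its last cell is good if and only if its contents $u$
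is a word over $\Sigma$. Its value is then $f(u)$ or $u$, and these are equal
in $M_f$. A relation (b) creates or removes such a configuration of length two,
or moves one plain letter into or out of the right end of such a configuration.
This proves the claim.

Thus plain words that are equal in $M$ have the same value, which means that
they are equal in $M_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Take $f$ from Lemma~\ref{lem:universal}, and embed $M_f$ in a finitely
presented graded monoid $M$ by Lemma~\ref{lem:higman}. Theorem~\ref{thm:full}
gives a finite ordinary net $U$ and a $2$-bounded marking $x$ with
$\End(x)\cong M$. If $\C$ satisfies (3), then Lemma~\ref{lem:code} supplies the
first of the embeddings
\[ \C\longrightarrow M_g\longrightarrow M_f\longrightarrow M\cong\End(x). \]
So (3) implies (2). Clearly (2) implies (1), and (1) implies (3) by
Proposition~\ref{prop:upper}.
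\end{proof}

\begin{ex}
Every finitely generated graded monoid of integer matrices embeds in $\End(x)$,
whether or not it is finitely presented, since a product of $n$ generators has
entries with $O(n)$ digits. So does $\End(y)$ for any marking $y$ of any net,
as long as it is finitely generated.
\end{ex}

The theorem also explains why no concrete representation of collective
executions has been found.

\begin{cor}\label{cor:hard}
Equivalence of firing sequences $x\to x$ in the fixed net $U$ cannot be decided
in space $o(n)$, and it is $\mathsf{PSPACE}$-complete. Hence executions have no
normal form or other complete invariant computable in space $o(n)$, and none
computable in polynomial time unless $\mathsf{P}=\mathsf{PSPACE}$.
\end{cor}

\begin{proof}
Let $L\subseteq\{0,1\}^*$ be decidable in linear space. Consider the monoid
with generators $0,1,\ell,r,r'$ and relations $\ell ur=\ell ur'$ for $u\in L$.
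Two words are equal in it if and only if they agree after $r'$ is changed to
$r$ in every factor $\ell ur'$ with $u\in L$. So it satisfies (3) and embeds in
$\End(x)$. Now $u\in L$ if and only if the images of $\ell ur$ and $\ell ur'$
are equal, and these images are obtained by substituting a fixed firing
sequence for each letter. The space hierarchy theorem provides an $L$ that
cannot be decided in space $o(n)$, and the true quantified Boolean formulas
provide one that is $\mathsf{PSPACE}$-hard. The upper bound is
Proposition~\ref{prop:upper}. A complete invariant would decide equivalence
within the same resources, up to an extra $O(\log n)$ space, by comparing its
two values symbol by symbol.
\end{proof}

\section{Conflict}\label{sec:conflict}

\begin{defn}
Two morphisms $f$ and $g$ with the same source are \defin{compatible} if they
have a common continuation $ff'=gg'$. A \defin{run} of a net from a marking $x$
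is a nonempty set of executions out of $x$ that contains every left factor of
each of its members, and a common continuation of any two of its members.
\end{defn}

These are the runs studied in \cite{GGS11}. Every execution lies in a run,
namely the set of its left factors, and by Zorn's lemma every run lies in a
maximal one. So there is exactly one maximal run if and only if all executions
out of $x$ are pairwise compatible.

Theorem~\ref{thm:full} does not yet control compatibility, because an execution
of $N_H$ can leave the image of $\C$ for good. We cut off these dead ends, at
the price of a larger bound on the number of tokens.

\begin{lem}\label{lem:prune}
From a finite presentation of a graded category $\C$ one can compute a finite
net $N$ and a fully faithful functor $J\maps\C\to FN$, such that each marking
$Jv$ is bounded and every execution out of it can be continued to a marking of
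the form $Jv'$.
\end{lem}

\begin{proof}
Start with the net $N_H$ from the proof of Theorem~\ref{thm:full}. It has
finitely many regular markings, each determined by its basic places. Call a
regular marking \emph{doomed} if no marking $x_{A_v}$ with $v$ in $\C$ is
reachable from it. For each doomed marking $\delta$, add an untested monitor
for the function
\[ m\longmapsto\sum_{\delta(p)=0}m(p)+\sum_{\delta(p)=1}\bigl(1-m(p)\bigr)-1, \]
where $p$ ranges over the basic places. On regular markings this function is
negative only at $\delta$. So from a marking that is not doomed, the firing
sequences of the new net $N$ are those of $N_H$ that avoid the doomed markings.
A sequence that ends at some $x_{A_v}$ avoids them automatically, and
Lemma~\ref{lem:transpose} applies to both nets. Hence the executions between
the markings $x_{A_v}$ are unchanged, and from every marking reachable in $N$
we can still get to one of these markings.
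\end{proof}

It follows that $f$ and $g$ are compatible in $\C$ if and only if $Jf$ and $Jg$
are compatible in $FN$: continue a common continuation into the image of $J$,
and use full faithfulness. Since any two executions out of $Jv$ can first be
continued into the image of $J$, the net has exactly one maximal run from $Jv$
if and only if all morphisms out of $v$ are pairwise compatible.

We use the following theorem of Herman \cite{Herman}; see also \cite{EGSZ}.
It is $\Pi^0_2$-complete to decide whether a deterministic one-tape Turing
machine halts from \emph{every} configuration with finitely many nonblank
cells.

\begin{proof}[Proof of Theorem~\ref{thm:conflict}]
Take such a machine, and assume that it stops only by entering a designated
halting state. Fold its tape at an origin, so that it becomes infinite only to
the right, with a distinguished first cell. The configurations of the folded
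machine are those of the original one together with a choice of origin.

We present a category $\C$ with objects $0,1,2,3$. For every possible content
of a cell, including the state if the head is there, we take generators as
follows:
\[
\begin{array}{l|cc}
 & \text{without the head} & \text{with the head}\\ \hline
\text{first cell} & 0\to1 & 0\to2\\
\text{later cell} & 1\to1\ \text{ and }\ 2\to2 & 1\to2
\end{array}
\]
We also take generators $2\to3$ and $3\to3$, both called $z$. A path $0\to3$
then describes a configuration, with $z$ read as a blank, and every
configuration can be so described. The relations are:
\begin{enumerate}
\item[(i)] $zz=\square z$ as paths $2\to3$, where $\square$ is the blank cell;
\item[(ii)] for every step of the machine, the equation between the two cells
involved before and after the step (if the head stays put, we use its cell and
the next one);
\item[(iii)] the equation between any two parallel paths of length two that
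both contain a halted head and no $z$.
\end{enumerate}
These preserve length, so $\C$ is graded.

Suppose that $w\maps0\to3$ describes a configuration from which the machine
halts. We claim that for all large $n$, the extension of $w$ to length $n$ by
letters $z$ equals a path that depends only on $n$. Use (i) to turn every $z$
but the last into a blank. If $n$ is large there is now room to carry out the
whole computation by (ii). Then use (iii) to move the halted head to the right
end and back to the first cell, erasing the tape. This proves the claim, and it
shows that any two paths that describe halting configurations are compatible.

On the other hand, none of the relations changes whether the configuration
described by a path eventually halts. A path $0\to3$ can be continued only by
letters $z$, which do not change the configuration at all. So a path that
describes a nonhalting configuration is not compatible with one that describes
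a halting configuration.

Now apply Lemma~\ref{lem:prune} and put $x=J0$. For a machine with undecidable
halting problem, compatibility of executions out of $x$ is undecidable. For an
arbitrary machine, note that every path out of $0$ can be continued to $3$, and
that halted configurations exist. So there is exactly one maximal run from $x$
if and only if the machine halts from every configuration. By Herman's theorem
this property of nets is $\Pi^0_2$-hard. It lies in $\Pi^0_2$ because it says
that for all firing sequences $\sigma,\rho$ from $x$ there exist
$\sigma',\rho'$ with $\sigma\sigma'$ equivalent to $\rho\rho'$, and equivalence
is decidable.
\end{proof}

\section{Relation to traces and $\Sigma$-nets}\label{sec:relation}

We now compare our results with the two situations in which executions are well
understood. The first comparison rests on a classical fact \cite{DR}, and shows
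that the number two in our theorems is optimal.

\begin{prop}
If $y$ is a $1$-bounded marking of any net, then every finitely generated
submonoid of $\End(y)$ has a word problem solvable in logarithmic space.
Hence the monoid $\End(x)$ of $U$ does not embed in $\End(y)$.
\end{prop}

\begin{proof}
Call two distinct transitions \emph{independent} if no place is an input or
output of both. Adjacent independent transitions can always be swapped.
Conversely, suppose distinct transitions $\tau,\tau'$ can be swapped at a
marking reachable from $y$. Then each of
\[ s(\tau)+s(\tau'),\quad t(\tau)+s(\tau'),\quad s(\tau)+t(\tau'),\quad
   t(\tau)+t(\tau') \]
lies below a reachable marking, so $\tau$ and $\tau'$ are independent. Thus
equivalence of firing sequences from $y$ is equality of Mazurkiewicz traces.
Two words give the same trace if and only if they have the same projection onto
every set of one or two letters that is not an independent pair \cite{DR}. Over
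a finite alphabet this can be checked in logarithmic space. The last statement
follows from the proof of Corollary~\ref{cor:hard}.
\end{proof}

\begin{rmk}
In \cite[Sec.~7]{BGMS} the functor $F$ is factored into three steps: regard a
Petri net as a $\Sigma$-net, form the symmetric strict monoidal category it
generates, and force the symmetries to be identities. After the second step, a
morphism is an isomorphism class of decorated acyclic graphs \cite{Kock}. For a
fixed finite net these graphs have bounded valence, and isomorphism of graphs
of bounded valence is decidable in polynomial time \cite{Luks}. So it is the
last step, which only adds equations and might be expected to simplify matters,
that is responsible for Corollary~\ref{cor:hard}.
\end{rmk}

\section{Conclusion and future work}

The collective token philosophy is the simplest one to state, but its
categories of executions are as complicated as a grading and a linear-space
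word problem permit. Any equation or quasi-equation between morphisms that
holds in $FN$ for all nets, or even for all $2$-bounded markings, holds in
every finitely presented graded category. A structure theory of collective
executions must therefore restrict the nets, as the theories of traces and of
structural conflict nets do.

Several questions remain. Our nets have many places that can hold two tokens,
and we do not know whether one such place is enough. We have characterized
subcategories of $FN$, and one can ask the same question about monoidal
subcategories. We also do not know whether Theorem~\ref{thm:conflict} holds for
$2$-bounded markings.

Finally, Theorem~\ref{thm:conflict} closes only one of two routes to the theory
that Goltz asked for. It shows that we cannot keep the usual runs and find a
decidable notion of conflict to match them. It leaves open whether one can keep
the usual notion of conflict and find better runs.

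\end{document}
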